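\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{On minimax rates for linear functionals in a \\ non-linear elliptic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a non-linear Gaussian regression model indexed by a Hilbert ball, the minimax risk for a linear functional is shown to be equivalent to a localised modulus of continuity of the linearised model. This modulus is computed for the conductivity $\theta$ in the equation $\nabla\cdot(\theta\nabla u)=f$, in the two situations where Nickl and Paternain found the Fisher information to vanish. If $u$ has no critical point, the minimax mean squared error over an $H^\beta$-ball has order $N^{-(2\beta-1)/(2\beta+2)}$, for every non-zero test function and in every dimension. If $u$ has a single non-degenerate minimum, the exponent is $\min\{1,(2\beta+T_*)/(2\beta+4)\}$, where $T_*$ is the least effective dimension of the critical Hessian on the ball. Under a non-degeneracy condition the exact order, which contains a logarithmic factor, is found as well. For integer $\beta>1+d$ this settles a problem left open by Liu, Chang and Hu.
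\end{abstract}

\section{Introduction}

Steady diffusion through a medium $\cO\subset\R^d$ of \textit{conductivity} $\theta$ is described by the equation $\nabla\cdot(\theta\nabla u)=f$. Recovering $\theta$ from $N$ noisy point evaluations of $u$ is a standard example of a non-linear statistical inverse problem \cite{S10,N23}, and it can be done consistently at polynomial rates \cite{NVW,GN20}. Often only an average $\Psi(\theta)=\int\theta\psi$ against a smooth test function $\psi$ is of interest. For Schr\"odinger equations and $X$-ray transforms such averages can be estimated with the parametric mean squared error $1/N$ \cite{N20,MNP}. Nickl and Paternain \cite{NP} showed that the divergence form equation behaves differently. Using a criterion of van der Vaart \cite{vdV91}, they proved for $d\le3$ that the \textit{Fisher information} vanishes for large classes of $\psi\ge0$, in one example where $u$ has no critical point and in another where it has an interior minimum. This excludes the parametric rate but does not say what replaces it. Posterior credible sets for such functionals have since been studied in \cite{R24,BP24}.

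The closest earlier work on optimal rates is by Liu, Chang and Hu \cite{LCH}, who consider potentials $u$ with a single non-degenerate minimum. They introduced the \textit{effective dimension} $T$, the trace of the Hessian at the minimum divided by its largest eigenvalue. In the \textit{linearised} experiment over an $H^\beta$-ball they proved that, unless $\psi$ satisfies a compatibility condition, the minimax mean squared error has order $N^{-(2\beta+T)/(2\beta+4)}$, $N^{-1}\log N$ or $N^{-1}$ according as $T<4$, $T=4$ or $T>4$. In the non-linear experiment they obtained the corresponding lower bounds, matching upper bounds when $T>4$ or when all Hessians in the model are isotropic, and the limit of the exponent as a ball about the constant conductivity shrinks. The rate on a fixed Sobolev ball with $T\le4$, and so in particular for $d=2,3$, was left open. Potentials without critical points lie outside their setting.

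\smallskip

In this article we find the minimax rates in the non-linear model, on the parameter space of \cite{NP}, for both geometries and in all dimensions. Without critical points the risk has exact order $N^{-(2\beta-1)/(2\beta+2)}$ for \textit{every} $\psi\neq0$ (Theorem \ref{main1}). With a single minimum the exponent for every $\psi\ne0$ is determined by the infimum $T_*$ of $T$ over the ball, so that it depends on the radius. When compatibility fails throughout the ball and $T_*<4$, the exact order is
$$N^{-1}(N/\log N)^{(4-T_*)/(2\beta+4)},$$
and one estimator attains the local minimax rate at all $\theta$ simultaneously (Theorem \ref{main2}). Both results rest on a description of the risk by a deterministic quantity, which is valid whatever the critical points of $u$ are (Theorems \ref{general} and \ref{darcy}).

That description extends the theory of the modulus of continuity of Donoho and Liu \cite{DL,D94} by a one-step correction of a pilot estimator. One-step estimators are classical \cite{vdV98} and are also used in \cite{LCH}. From \cite{LCH} we also take the compatibility condition and the idea of producing alternatives by transporting a source placed near the minimum. The main new analytic point is that the modulus can be bounded \textit{uniformly} over conductivities controlled only in $H^\beta$. This is done without normal forms, by comparing a perturbation with its image under the time-one map of the gradient flow.

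\section{Minimax theory in non-linear regression models}

In this section we reduce the estimation of a linear functional in a general regression model to a family of linear extremal problems.

\subsection{Measurement setup}

Let $(\mathcal X,\lambda)$ be a probability space and $L^2=L^2_\lambda(\mathcal X)$. Let $H$ be a real inner product space and
\begin{equation}\label{ball}
\Theta=\{\theta_0+h: h\in H,\ \|h\|_H<\eta\}
\end{equation}
a ball in a translate of $H$. Given regression functions $\G_\theta:\mathcal X\to\R$, we observe
$$Y_i=\G_\theta(X_i)+\varepsilon_i,\qquad X_i\sim\lambda,\quad\varepsilon_i\sim\mathcal N(0,1),\quad i=1,\dots,N,$$
with all $X_i,\varepsilon_i$ independent. Let $\Psi$ be a linear functional that is bounded and non-zero on $H$. The \textit{minimax risk} is
$$R_N=\inf_{\tilde\Psi}\sup_{\theta'\in\Theta}E_{\theta'}\big(\tilde\Psi-\Psi(\theta')\big)^2,$$
where the infimum is over all estimators. The \textit{local minimax risk} $R_N(\theta)$ is defined in the same way, with the supremum restricted to $\|\G_{\theta'}-\G_\theta\|_{L^2}\le N^{-1/2}$. Throughout, $N$ is assumed large.

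\begin{condition}\label{cond}
There are linear maps $\I_\theta:H\to L^2$, a constant $U\ge1$ and numbers $\delta_N$ with $N\delta_N^2\ge\log N$ such that, for all $\theta,\theta'\in\Theta$ and with $h=\theta'-\theta$:

a) $\|\G_\theta\|_\infty\le U$, and there is $\Theta_N\subset\Theta$ with $\log|\Theta_N|\le UN\delta_N^2$ whose image under $\G$ is a $\delta_N$-net of $\G(\Theta)$ in $L^2$;

b) $U^{-1}\|\I_\theta h\|_{L^2}\le\|\G_{\theta'}-\G_\theta\|_{L^2}\le U\|\I_\theta h\|_{L^2}$;

c) for every $M$ there is $C_M$ such that $\|\G_{\theta'}-\G_\theta\|_{L^2}\le M\delta_N$ implies $\|\G_{\theta'}-\G_\theta-\I_\theta h\|_{L^2}\le C_MN^{-1/2}$.
\end{condition}

\subsection{The local modulus of continuity}

Define
$$\omega_\theta(\epsilon,b)=\sup\{|\Psi(h)|:h\in H,\ \|\I_\theta h\|_{L^2}\le\epsilon,\ \|h\|_H\le b\},\qquad\omega_\theta(\epsilon)=\omega_\theta(\epsilon,1).$$
This is non-decreasing in both arguments, and $\omega_\theta(\epsilon,b)=b\,\omega_\theta(\epsilon/b)$. Near the boundary of $\Theta$ there is little room for perturbations, and we account for this by setting
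$$b(\theta)=\big(\eta^2-\|\theta-\theta_0\|_H^2\big)^{1/2},\qquad m_N(\theta)=\omega_\theta\big(N^{-1/2},b(\theta)\big)^2.$$

\begin{theorem}\label{general}
Assume Condition \ref{cond}. There are an estimator $\hat\Psi_N$ and a constant $M$ such that, uniformly in $\theta\in\Theta$,
\begin{align}
R_N(\theta)&\gtrsim m_N(\theta),\label{low}\\
E_\theta\big(\hat\Psi_N-\Psi(\theta)\big)^2&\lesssim N^{-1}+\sup\big\{m_N(\vartheta):\vartheta\in\Theta,\ \|\G_\vartheta-\G_\theta\|_{L^2}\le M\delta_N\big\}.\label{up}
\end{align}
Consequently $R_N\asymp\sup_{\theta\in\Theta}m_N(\theta)\gtrsim N^{-1}$.
\end{theorem}

\begin{proof}
Put $\epsilon=N^{-1/2}$. Let $\|\I_\theta h\|_{L^2}\le\epsilon$ and $\|h\|_H\le b(\theta)$, and choose the sign of $h$ so that $\langle\theta-\theta_0,h\rangle_H\le0$. Then $\theta'=\theta+h/(2U)$ lies in $\Theta$, and $\|\G_{\theta'}-\G_\theta\|_{L^2}\le\epsilon/2$. The laws of the data under $\theta$ and $\theta'$ have Kullback--Leibler divergence at most $1/8$, hence total variation distance at most $1/4$. Le Cam's two-point bound gives $R_N(\theta)\gtrsim\Psi(h)^2$, which is (\ref{low}).

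\smallskip

For (\ref{up}) let $n=\lfloor N/2\rfloor$ and let $\tilde\theta$ minimise $\sum_{i\le n}(Y_i-\G_{\theta'}(X_i))^2$ over $\theta'\in\Theta_N$. Take $\theta^\circ\in\Theta_N$ with $\|\G_{\theta^\circ}-\G_\theta\|_{L^2}\le\delta_N$. If $D=\|\G_{\theta'}-\G_\theta\|_{L^2}\ge2\delta_N$, the variables $(Y_i-\G_{\theta'}(X_i))^2-(Y_i-\G_{\theta^\circ}(X_i))^2$ have mean at least $D^2/2$ and $p$-th absolute moments at most $p!\,C^pD^2$ for $p\ge2$. By Bernstein's inequality their sum over $i\le n$ is non-positive with probability at most $e^{-cND^2}$. A union bound shows that for $M_0$ large the event
$$\mathcal E=\{\|\G_{\tilde\theta}-\G_\theta\|_{L^2}\le M_0\delta_N\}$$
has probability at least $1-1/N$.

The set $K=\{\theta'\in\Theta:\|\I_{\tilde\theta}(\theta'-\tilde\theta)\|_{L^2}\le UM_0\delta_N\}$ is convex, and it contains $\theta$ on $\mathcal E$. Choose $\vartheta\in K$ with $b(\vartheta)\ge\frac12\sup_Kb$. On $\mathcal E$, the parallelogram law and Condition \ref{cond}b) give
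\begin{equation}\label{pilot}
\|\theta-\vartheta\|_H\le2b\Big(\frac{\theta+\vartheta}2\Big)\le4b(\vartheta),\qquad\|\G_\theta-\G_\vartheta\|_{L^2}\le M\delta_N,\quad M=2U^2M_0.
\end{equation}

Let $\omega=\omega_\vartheta(\epsilon,4b(\vartheta))\le4m_N(\vartheta)^{1/2}$. In $L^2\times\R$, the convex set $\{(\I_\vartheta h,\Psi(h)):\|h\|_H\le4b(\vartheta)\}$ is disjoint from the open convex set $\{(v,t):\|v\|_{L^2}<\epsilon,\ t>\omega\}$. So there is $(\tilde\psi,a)\neq0$ with $a\Psi(h)-\langle\tilde\psi,\I_\vartheta h\rangle\le at-\langle\tilde\psi,v\rangle$ for all such $h,v,t$. Letting $t\to\infty$ shows $a\ge0$, and $a=0$ would force $\tilde\psi=0$ (take $h=0$). We may thus take $a=1$, and obtain
\begin{equation}\label{dual}
|\Psi(h)-\langle\tilde\psi,\I_\vartheta h\rangle|+\epsilon\|\tilde\psi\|_{L^2}\le\omega\qquad\text{whenever }\|h\|_H\le4b(\vartheta).
\end{equation}
Both $\vartheta$ and $\tilde\psi$ are functions of $\tilde\theta$, which takes finitely many values, so they are measurable. Let $\hat\Psi_N$ be
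$$\Psi(\vartheta)+\frac1{N-n}\sum_{i>n}\tilde\psi(X_i)\big(Y_i-\G_\vartheta(X_i)\big),$$
truncated to the closure of the bounded interval $\Psi(\Theta)$. Condition on the first $n$ observations and assume $\mathcal E$. By (\ref{pilot}), (\ref{dual}) and Condition \ref{cond}c), the last display has bias at most $\omega+C_M\epsilon\|\tilde\psi\|_{L^2}\lesssim\omega$. Its variance is at most $2(1+4U^2)\epsilon^2\|\tilde\psi\|_{L^2}^2\lesssim\omega^2$. The complement of $\mathcal E$ contributes $O(1/N)$, and (\ref{up}) follows. Finally, multiples of a fixed $h$ with $\Psi(h)\ne0$ show that $m_N(\theta_0)\gtrsim1/N$.
\end{proof}

\section{Application to the conductivity equation}

\subsection{Basic setting}

Let $\cO\subset\R^d$ be a bounded connected smooth domain with outward unit normal $\nu$, and let $\lambda$ be the uniform distribution on $\cO$. Its normalisation affects only constants, so we integrate against Lebesgue measure. Fix $f,\theta_0\in C^\infty(\bar\cO)$, $g\in C^\infty(\partial\cO)$, a test function $0\neq\psi\in C_0^\infty(\cO)$ and an integer $\beta>1+d$. Take
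$$H=\{h\in C^\infty(\bar\cO):h|_{\partial\cO}=0\},\qquad\|h\|_H=\|h\|_{H^\beta(\cO)},\qquad\Psi(\theta)=\int_\cO\theta\psi,$$
and suppose that the elements of the ball $\Theta$ in (\ref{ball}) have a common positive lower bound. For $\theta_0=1$ and small $\eta$ this is the parameter space of \cite{NP}. The regression function $\G_\theta=u_\theta$ solves
$$\cL_\theta u:=\nabla\cdot(\theta\nabla u)=f\ \text{ in }\cO,\qquad u=g\ \text{ on }\partial\cO.$$
We write $V_\theta$ for the inverse of $\cL_\theta$ under zero Dirichlet conditions. Unless stated otherwise, constants are \textit{uniform in $\theta\in\Theta$}. The positive constants $c,C$ may change from line to line.

We use the embeddings $H^\beta\subset C^2$ and $H^{\beta+1}\subset C^3$, and the following standard estimates \cite{LM,NVW,N23}:
\begin{gather}
\|u_\theta\|_{H^{\beta+1}}\lesssim1,\qquad\|V_\theta w\|_{H^{m+2}}\lesssim\|w\|_{H^m}\quad(0\le m\le\beta-1),\label{ell}\\
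\|vw\|_{L^2}\lesssim\|v\|_{H^s}\|w\|_{H^t}\quad(s,t\ge0,\ s+t>d/2),\label{prod}\\
\|w\|_{L^2}\lesssim r^{-2}\|w\|_{H^{-2}}+r^m\|w\|_{H^m}\quad(0<r\le1,\ 1\le m\le\beta).\label{interp}
\end{gather}
Here $H^{-2}$ is the dual of the closure of $C_0^\infty(\cO)$ in $H^2$. Since $V_\theta$ is self-adjoint and maps $L^2$ isomorphically onto $H^2\cap H_0^1$,
\begin{equation}\label{star}
\|V_\theta w\|_{L^2}\asymp\|w\|_*:=\sup\{\langle w,\phi\rangle:\phi\in H^2\cap H^1_0,\ \|\phi\|_{H^2}\le1\}\ge\|w\|_{H^{-2}}.
\end{equation}
The linearisation of $\G$ is $\I_\theta h=-V_\theta[\nabla\cdot(h\nabla u_\theta)]$. Subtracting the equations for $\theta$ and $\theta'=\theta+h$ shows that $v=u_{\theta'}-u_\theta$ satisfies
\begin{equation}\label{diff}
v=-V_{\theta'}[\nabla\cdot(h\nabla u_\theta)],\qquad v-\I_\theta h=-V_\theta[\nabla\cdot(h\nabla v)].
\end{equation}
In particular $\|v\|_{C^3}\lesssim\|h\|_{H^\beta}$ and $\|v-\I_\theta h\|_{C^3}\lesssim\|h\|_{H^\beta}^2$.

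\subsection{Identifiability and model examples}

The identifiability hypothesis of \cite{NP} is enough for the general theory to apply. It holds, for instance, whenever $f>0$ on $\bar\cO$, because $f=\theta\Delta u_\theta+\nabla\theta\cdot\nabla u_\theta$.

\begin{theorem}\label{darcy}
Suppose that for some $\mu>0$
\begin{equation}\label{ident}
\inf_{\theta\in\Theta}\inf_{x\in\cO}\big[\Delta u_\theta(x)+\mu|\nabla u_\theta(x)|^2\big]>0.
\end{equation}
Then Condition \ref{cond} holds with $\delta_N=N^{-(\beta+1)/(2\beta+2+d)}$, and so $R_N\asymp\sup_{\theta\in\Theta}m_N(\theta)$. The same is true for $H=C^\infty(\bar\cO)$ if in addition $\partial_\nu u_\theta\ge0$ for all $\theta\in\Theta$.
\end{theorem}

\begin{proof}
Bounded sets in $H^{\beta+1}$ have $L^2$-entropy $O(\delta^{-d/(\beta+1)})$ at scale $\delta$ \cite{BS}, which gives a). Part b) follows from (\ref{star}) and (\ref{diff}). For c) we use, as in \cite{NVW,NP}, the identity (with $u=u_\theta$)
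$$2\int_\cO\nabla\cdot(h\nabla u)\,he^{-\mu u}=\int_\cO(\Delta u+\mu|\nabla u|^2)h^2e^{-\mu u}+\int_{\partial\cO}\partial_\nu u\,h^2e^{-\mu u}.$$
It yields $\|h\|_{L^2}\lesssim\|\nabla\cdot(h\nabla u)\|_{L^2}=\|\cL_{\theta'}v\|_{L^2}\lesssim\|v\|_{H^2}$. Put $\rho=N^{-1/(2\beta+2+d)}$ and $s=(d-1)/2$, and let $\|v\|_{L^2}\le M\rho^{\beta+1}$. Interpolation with the bounds on $v$ in $H^{\beta+1}$ and on $h$ in $H^\beta$ gives
$$\|v\|_{H^1}\lesssim\rho^\beta,\qquad\|h\|_{L^2}\lesssim\rho^{\beta-1},\qquad\|h\|_{H^s}\lesssim\rho^{(\beta-1)(1-s/\beta)}\le\rho^{\beta-1-s}.$$
By (\ref{prod}), (\ref{star}) and (\ref{diff}), $\|v-\I_\theta h\|_{L^2}\lesssim\|v\|_{H^1}\|h\|_{H^s}\lesssim\rho^{2\beta-1-s}$. As $\beta\ge d+2$, this is at most $\rho^{\beta+1+d/2}=N^{-1/2}$.
\end{proof}

We shall compute the modulus in two settings. Each implies (\ref{ident}), and each holds for small $\eta$ as soon as it holds at $\theta_0$.

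\begin{example}[No critical points]\label{ex1}
Assume $\inf_{\theta\in\Theta}\inf_{\cO}|\nabla u_\theta|>0$. The first example of \cite{NP} is the case $\theta_0=1$, $f=2$, $g=(|x|^2-1)/d$, $0\notin\bar\cO$.
\end{example}

\begin{example}[A single minimum]\label{ex2}
Let $d\ge2$. Assume that there is $c_0>0$ such that for each $\theta\in\Theta$ some $x_\theta\in\cO$ satisfies
$$\nabla u_\theta(x_\theta)=0,\quad D^2u_\theta(x_\theta)\ge c_0I,\quad|\nabla u_\theta(x)|\ge c_0|x-x_\theta|\text{ on }\cO,\quad\partial_\nu u_\theta\ge c_0\text{ on }\partial\cO.$$
This covers the second example of \cite{NP}, where $\cO$ is the unit disk, $\theta_0=1$, $f=2$ and $g=0$. By Hopf's lemma it also covers the setting of \cite{LCH}. Put
$$T(\theta)=\frac{\operatorname{tr}D^2u_\theta(x_\theta)}{\lambda_{\max}(D^2u_\theta(x_\theta))}\in[1+c,d],\qquad T_*=\inf_{\theta\in\Theta}T(\theta).$$
The points $x_\theta$ stay away from $\partial\cO$, and $c_0|x_{\theta'}-x_\theta|\le\|u_{\theta'}-u_\theta\|_{C^1}$. With the uniform $C^3$ bound on $u_\theta$ this gives
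\begin{equation}\label{Tlip}
|T(\theta')-T(\theta)|\lesssim\|u_{\theta'}-u_\theta\|_{C^2}.
\end{equation}
\end{example}

\subsection{The gradient flow and compatibility}

In Example \ref{ex1} every orbit of $\nabla u_\theta$ reaches $\partial\cO$ in bounded time in both directions. We stop it there, and call it \textit{transversal} if it is tangent to $\partial\cO$ at neither end. Almost every point of $\cO$ lies on a transversal orbit, by Sard's theorem applied to the flow as a map on $\R\times\partial\cO$. We say that $\theta$ is \textit{compatible} if $\int\psi(\gamma(t))\,dt=0$ along all transversal orbits $\gamma$. If $\psi\ge0$, no $\theta$ is compatible.

\smallskip

In Example \ref{ex2} fix $\theta$, translate $x_\theta$ to the origin, write $u=u_\theta$ and $T=T(\theta)$, and set
$$a=\theta(0)\lambda_{\max}(D^2u(0)),\qquad Z=\theta\nabla u/a,\qquad\varphi=\theta\psi.$$
Then $Z$ is bounded in $H^\beta$ and $\nabla\cdot Z=f/a$. The matrix $DZ(0)$ is symmetric and positive definite, with largest eigenvalue $1$ and trace $T$. Extend $Z$ to $\R^d$ with a uniform $C^2$ bound, extend $\varphi$ by zero, and let $\Phi_t$ be the flow of $Z$. As $Z\cdot\nu>0$, no orbit enters $\bar\cO$ from outside. The sets $\Omega_t=\Phi_{-t}(\bar\cO)$, $t\ge0$, therefore decrease, and they lie in $\cO$ for $t>0$. The flow acts on densities on $\bar\cO$ by
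$$S_tk=(k\circ\Phi_{-t})\det D\Phi_{-t},\qquad\partial_tS_tk=-\nabla\cdot(ZS_tk)=-S_t[\nabla\cdot(kZ)].$$
The next lemma is proved in Section \ref{flowprf}.

\begin{lemma}\label{flow}
In Example \ref{ex2} the following hold for $t\ge0$.

i) $|\Phi_{-t}|+|D\Phi_{-t}|\lesssim e^{-ct}$ on $\bar\cO$.

ii) On $\Omega_t$ we have $|D^j\Phi_t|\lesssim e^{jt}$ for $j=1,2$, and $\det D\Phi_t\asymp e^{Tt}$. In particular $|\Omega_t|\asymp e^{-Tt}$.

iii) If $x\in\Omega_t$ and $|x'-x|\le e^{-t}$, then $|\Phi_s(x')-\Phi_s(x)|\lesssim e^s|x'-x|$ for $0\le s\le t$. Moreover $x'\in\Omega_{t-C}$ if $t\ge C$.

iv) $\|S_tk\|_{H^m}\lesssim e^{-ct}\|k\|_{H^m}$ for integers $0\le m\le\beta$.
\end{lemma}

By i), the function
$$F(z)=\int_0^\infty\big[\varphi(\Phi_{-s}(z))-\varphi(0)\big]ds,\qquad z\in\bar\cO,$$
is uniformly Lipschitz, and $Z\cdot\nabla F=\varphi-\varphi(0)$. Define
$$\kappa(\theta)=|\varphi(0)|+\max_{\partial\cO}F-\min_{\partial\cO}F,$$
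which is continuous on $\Theta$ by dominated convergence. We call $\theta$ \textit{compatible} if $\kappa(\theta)=0$. This is condition (C) of \cite{LCH}.

\smallskip

Compatibility never holds on an open set. For the constant conductivity on a ball, with unknown boundary values, this was observed in \cite{LCH}. The general statement is proved in Section \ref{pertprf}.

\begin{proposition}\label{dense}
In both examples the incompatible $\theta$ are dense in $\Theta$ for the $H^\beta$-norm.
\end{proposition}

Our lower bounds use perturbations that do not vanish on $\partial\cO$. The following lemma, proved in Section \ref{bdryprf}, corrects them in a boundary layer. From now on
$$\gamma_0=\frac{2\beta-1}{2\beta+2}.$$

\begin{lemma}\label{bdry}
Let $\epsilon$ be small, and let $h\in H^\beta(\cO)$ satisfy $\|h\|_{H^\beta}\lesssim1$, $\|\I_\theta h\|_{L^2}\lesssim\epsilon$ and $\|h\|_{L^2(\partial\cO)}\lesssim\epsilon^{\gamma_0}$. Then $\omega_\theta(\epsilon)\gtrsim|\Psi(h)|$.
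\end{lemma}

\subsection{The minimax rates}

\subsubsection{Example \ref{ex1} continued; a rate set by the boundary}

\begin{theorem}\label{main1}
In Example \ref{ex1}, for every $d\ge1$ and every $0\ne\psi\in C_0^\infty(\cO)$,
$$R_N\asymp N^{-\frac{2\beta-1}{2\beta+2}}.$$
The local risk $R_N(\theta)$ has the same order, with constants depending on $\theta$, at every incompatible $\theta$. If $\psi\ge0$ this includes all $\theta\in\Theta$.
\end{theorem}

\begin{proof}
By Theorems \ref{general}, \ref{darcy} and Proposition \ref{dense}, it suffices to show that $\omega_\theta(\epsilon)\lesssim\epsilon^{\gamma_0}$ uniformly in $\theta$, and that the reverse inequality holds at each incompatible $\theta$ for small $\epsilon$.

We first solve $\nabla u\cdot\nabla y=\psi$ on $\bar\cO$, where $u=u_\theta$, with a uniform $C^2$ bound on $y$ (for smooth solvability compare \cite[Theorem 6.4.1]{DH}). Extend $u$ to $\R^d$ with a uniform $C^3$ bound, and let $\gamma_x$ be the orbit of $\nabla u$ starting at $x$. Let $q\in[0,1]$ be a fixed smooth function of $|\nabla u|^2$ that vanishes near $\bar\cO$ and equals $1$ where $|\nabla u|\le c$. Since $\int_0^\infty|\nabla u(\gamma_x)|^2dt\le2\|u\|_\infty$, we have $\int_0^tq(\gamma_x)\,ds\ge t-C$. Take a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and put
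$$y(x)=-\int_0^\infty\psi(\gamma_x(t))\,\chi\Big(\int_0^tq(\gamma_x(s))\,ds\Big)dt.$$
The integrand vanishes for $t>C+1$, so $\|y\|_{C^2}\lesssim1$. Since $q=0$ near $\bar\cO$, differentiation along the flow gives $\nabla u\cdot\nabla y=\psi$ there.

Now let $h\in H$ with $\|h\|_{H^\beta}\le1$ and $\|\I_\theta h\|_{L^2}\le\epsilon\le1$, and put $w=\nabla\cdot(h\nabla u)$. Then $\Psi(h)=-\langle y,w\rangle$, $\|w\|_{H^{-2}}\lesssim\epsilon$ and $\|w\|_{H^{\beta-1}}\lesssim1$. A cut-off at distance $r$ from $\partial\cO$ splits $y=y_1+y_2$, with $y_1$ compactly supported in $\cO$, $\|y_1\|_{H^2}\lesssim r^{-3/2}$ and $\|y_2\|_{L^2}\lesssim r^{1/2}$. By (\ref{interp}) with $r=\epsilon^{1/(\beta+1)}$,
$$|\Psi(h)|\lesssim r^{-3/2}\epsilon+r^{1/2}(r^{-2}\epsilon+r^{\beta-1})\lesssim\epsilon^{\gamma_0}.$$

If $\theta$ is incompatible, there is a tube of transversal orbits along which the integrals of $\psi$ have a fixed non-zero sign. Parametrise it by $(z,t)\mapsto\gamma_z(t)$, with $z$ in an open piece of $\partial\cO$, and let $J(z,t)>0$ be the Jacobian. For a bump function $\chi_1\ge0$ on that piece, $k=\chi_1(z)/J(z,t)$ extends by zero to an element of $C^\infty(\bar\cO)$. It satisfies $\nabla\cdot(k\nabla u)=0$ and $\Psi(k)=\int\chi_1(z)\int\psi(\gamma_z(t))\,dt\,dz\ne0$. Lemma \ref{bdry} with $h=\epsilon^{\gamma_0}k$ gives $\omega_\theta(\epsilon)\gtrsim\epsilon^{\gamma_0}$.
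\end{proof}

\subsubsection{Example \ref{ex2} continued; a rate set by the Hessian}

In this subsection $H$ may be either the space above or all of $C^\infty(\bar\cO)$, so the boundary values of $\theta$ may be known or unknown. Put
$$\Lambda(T,x)=1+\int_1^{\max(x,1)}s^{3-T}ds.$$

\begin{proposition}\label{modulus}
In Example \ref{ex2}, for all $\theta\in\Theta$ and $\epsilon>0$,
$$\omega_\theta(\epsilon)^2\lesssim\epsilon^2\Lambda\big(T(\theta),\epsilon^{-1/(\beta+2)}\big).$$
For every $\kappa_0>0$, the reverse inequality holds for small $\epsilon$, uniformly on $\{\theta\in\Theta:\kappa(\theta)\ge\kappa_0\}$.
\end{proposition}

\begin{proof}
The lower bound is proved in Section \ref{lowprf}. For the upper bound we may assume $\epsilon\le1$. Let
\begin{equation}\label{sigma}
m=\Big\lfloor\frac{\log(1/\epsilon)}{\beta+2}\Big\rfloor,\qquad\Sigma=\sum_{n=0}^me^{(4-T)n}\asymp\Lambda\big(T,\epsilon^{-1/(\beta+2)}\big).
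\end{equation}
Take $h\in C^\infty(\bar\cO)$ with $\|h\|_{H^\beta}\le1$ and $\|\I_\theta h\|_{L^2}\le\epsilon$. Put $k=h/\theta$ and $w=\nabla\cdot(kZ)=a^{-1}\nabla\cdot(h\nabla u)$, so that $\|w\|_{H^{-2}}\lesssim\epsilon$. The function $w$ has one derivative less than $h$, and we avoid this loss by working with
$$z=k-S_1k=\int_0^1S_tw\,dt.$$
The first expression and Lemma \ref{flow}iv) give $\|z\|_{H^\beta}\lesssim1$. For $\phi\in C_0^\infty(\cO)$ and $t\le1$ we have $\langle S_tw,\phi\rangle=\langle w,\phi\circ\Phi_t\rangle$, where $\phi\circ\Phi_t\in C_0^\infty(\cO)$ has $H^2$-norm $\lesssim\|\phi\|_{H^2}$. The second expression thus gives $\|z\|_{H^{-2}}\lesssim\epsilon$. By (\ref{interp}) with $r=e^{-m}$ we obtain $\|z\|_{L^2}\lesssim e^{2m}\epsilon$.

Since $k=\sum_{n\ge0}S_nz$ in $L^2$,
$$\Psi(h)=\langle\varphi,k\rangle=\Big\langle\sum_{n\le m}\varphi\circ\Phi_n,z\Big\rangle+\sum_{n>m}\langle\varphi\circ\Phi_n,z\rangle.$$
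By Lemma \ref{flow}ii), the derivatives of $\varphi\circ\Phi_n\in C_0^\infty(\cO)$ up to order two are $\lesssim e^{2n}1_{\Omega_n}$. As the $\Omega_n$ decrease,
\begin{equation}\label{nested}
\Big\|\sum_{n\le m}e^{2n}1_{\Omega_n}\Big\|_{L^2}^2\lesssim\sum_{n\le m}e^{4n}|\Omega_n|\lesssim\Sigma,
\end{equation}
so the first term is $\lesssim\epsilon\sqrt\Sigma$. The second is $\lesssim\sum_{n>m}|\Omega_n|^{1/2}\|z\|_{L^2}\lesssim\epsilon e^{(2-T/2)m}\le\epsilon\sqrt\Sigma$.
\end{proof}

The modulus is largest where $T$ is smallest, and this happens only near the boundary of $\Theta$. The following is proved in Section \ref{pertprf}.

\begin{lemma}\label{descent}
In Example \ref{ex2}, $T(\theta)-T_*\gtrsim b(\theta)^2$ for all $\theta\in\Theta$.
\end{lemma}

\begin{theorem}\label{main2}
Consider Example \ref{ex2} with $0\ne\psi\in C_0^\infty(\cO)$, and let
$$r_N=\begin{cases}N^{-1}(N/\log N)^{(4-T_*)/(2\beta+4)},&T_*<4,\\ N^{-1}\log N,&T_*=4,\\ N^{-1},&T_*>4.\end{cases}$$

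a) The estimator of Theorem \ref{general} satisfies, uniformly in $\theta\in\Theta$,
$$E_\theta\big(\hat\Psi_N-\Psi(\theta)\big)^2\lesssim N^{-1}\Lambda\big(T(\theta),N^{1/(2\beta+4)}\big).$$
At every incompatible $\theta$ the local risk $R_N(\theta)$ has this order, with constants depending on $\theta$.

b) For every such $\psi$ we have $R_N\lesssim r_N$ and
$$\lim_{N\to\infty}\frac{\log(1/R_N)}{\log N}=\min\Big\{1,\frac{2\beta+T_*}{2\beta+4}\Big\}.$$

c) If $\inf_\Theta\kappa>0$, or if $T_*>4$, then $R_N\asymp r_N$.
\end{theorem}

The hypothesis of c) holds for small $\eta$ whenever $\theta_0$ is incompatible. This is so for the test functions considered in \cite{NP} on the unit disk, which are non-negative, non-zero and vanish on a ray. Indeed, for these the function $F$ at $\theta_0=1$ is zero at one boundary point and positive at another.

\begin{proof}
By Proposition \ref{modulus}, with $b=b(\theta)$,
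\begin{equation}\label{mN}
Nm_N(\theta)\lesssim\Lambda\big(T(\theta),(Nb^2)^{1/(2\beta+4)}\big),
\end{equation}
and the reverse inequality holds if $\kappa(\theta)\ge\kappa_0$ and $Nb^2$ is large. For $x\le N$, the quantity $\Lambda(T,x)$ changes by a bounded factor when $T$ changes by $O(1/\log N)$, or when $x$ changes by a bounded factor.

a) If $\|u_\vartheta-u_\theta\|_{L^2}\lesssim\delta_N$, then (\ref{Tlip}) and interpolation give $|T(\vartheta)-T(\theta)|\lesssim\delta_N^{1/(\beta+1)}\lesssim1/\log N$. Both claims now follow from (\ref{low}), (\ref{up}) and (\ref{mN}).

b) For $T_*\ge4$ the bound $R_N\lesssim r_N$ is immediate from (\ref{mN}). Let $T_*<4$ and $\alpha=(4-T_*)/(2\beta+4)$. By Lemma \ref{descent}, $T(\theta)\ge T_*+c_1b^2$, where we may take $c_1\eta^2\le(4-T_*)/2$. If $Nb^2\le1$ the right-hand side of (\ref{mN}) equals $1$. Otherwise, with $c_2=c_1/(2\beta+4)$, it is
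$$\lesssim(Nb^2)^{\alpha-c_2b^2}\lesssim N^\alpha b^{2\alpha}e^{-c_2b^2\log N}\lesssim(N/\log N)^\alpha.$$
Hence $R_N\lesssim r_N$. By Proposition \ref{dense} and (\ref{Tlip}) there are incompatible $\theta$ with $T(\theta)$ arbitrarily close to $T_*$. Since $R_N\ge R_N(\theta)$, part a) yields the limit.

c) If $T_*>4$, use $R_N\gtrsim1/N$. Otherwise choose $\theta_N^*\in\Theta$ with $T(\theta_N^*)\le T_*+1/\log N$, and put
$$\theta_N=\theta_0+(1-1/\log N)(\theta_N^*-\theta_0).$$
Then $b(\theta_N)^2\ge\eta^2/\log N$, and $T(\theta_N)\le T_*+C/\log N$ by (\ref{Tlip}). The reverse of (\ref{mN}) gives $Nm_N(\theta_N)\gtrsim\Lambda(T_*,(N/\log N)^{1/(2\beta+4)})\asymp Nr_N$.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}[The radius of the ball]
By Lemma \ref{descent} and (\ref{Tlip}), $T_*$ is strictly decreasing in $\eta$ and tends to $T(\theta_0)$ as $\eta\to0$. For $d\le4$ we always have $T_*<4$. Every non-zero test function then suffers a polynomial loss, and the exponent changes with $\eta$.
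\end{remark}

\begin{remark}[Fisher information]
As $\epsilon\to0$, $\omega_\theta(\epsilon)^2/\epsilon^2$ increases to the inverse Fisher information $\sup_h\Psi(h)^2/\|\I_\theta h\|_{L^2}^2$. The negative results of \cite{NP} amount to the divergence of this ratio, and the bounds above give its speed. The local risks in \cite{NP} are displayed over $L^2$-balls of radius $N^{-1/2}$ about $\theta$. That radius should be read as $MN^{-1/2}$ with $M\to\infty$, since otherwise the constant estimator has risk $O(1/N)$.
\end{remark}

\begin{remark}[White noise and closed balls]
Theorem \ref{general} also holds in the Gaussian white noise model. The sample is then split by adding and subtracting independent noise, and a Gaussian tail bound replaces Bernstein's inequality. Further, the risk of a bounded estimator is continuous in $\theta$, so $R_N$ is unchanged when $\Theta$ is replaced by its closure in $H^\beta$. Theorem \ref{main2} therefore applies to the experiment and the Sobolev balls of \cite{LCH}.
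\end{remark}

\begin{remark}[Cases not covered]
Theorem \ref{darcy} allows saddle points and degenerate critical points, but we have not computed the modulus for them. We have also not treated non-integer $\beta$, $\beta\le1+d$, or conductivities known outside a fixed compact subset of $\cO$. If $T_*\le4$ and $\inf_\Theta\kappa=0$, Theorem \ref{main2} determines the exponent of $R_N$ but not its exact order.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{flow}}\label{flowprf}

i) On a ball $B_0$ of fixed radius about $0$, the symmetric part of $DZ$ is at least $cI$, so the backward flow contracts $B_0$ exponentially. On $\bar\cO\setminus B_0$ we have $Z\cdot\nabla u\ge c$. Since $u$ is bounded, backward orbits enter $B_0$ in bounded time.

\smallskip

ii) For $x\in\Omega_t$ and $s\le t$, part i) gives $|\Phi_s(x)|\lesssim e^{-c(t-s)}$. Along the orbit we thus have $\|DZ\|\le1+Ce^{-c(t-s)}$ and $\nabla\cdot Z=T+O(e^{-c(t-s)})$. By Gronwall's lemma, the propagator of the variational equation from time $s$ to time $s'\le t$ has norm $\lesssim e^{s'-s}$. Duhamel's formula then gives $|D^2\Phi_t|\lesssim\int_0^te^{t-s}e^{2s}ds\le e^{2t}$, and Liouville's formula gives the determinant.

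\smallskip

iii) The distance $D(s)=|\Phi_s(x')-\Phi_s(x)|$ satisfies $D'\le(1+Ce^{-c(t-s)}+CD)D$. As long as $D(s)\le e^{(s-t)/2}$, this implies $D(s)\le C'e^sD(0)\le C'e^{s-t}$. The bound therefore persists up to time $t-C_1$, where $C'e^{-C_1/2}<1$. On the remaining interval, which has bounded length, we use the Lipschitz bound for $Z$. For $C$ large, $\Phi_{t-C}(x')$ is then so close to $0$ that it lies in $\cO$.

\smallskip

iv) Let $k$ be smooth, $K=\nabla^mk$ and $q=f/a$. By Leibniz' rule,
$$\nabla^m[\nabla\cdot(kZ)]=Z\cdot\nabla K+qK+P+Q,$$
where $P$ is the sum of the $m$ terms containing one derivative of $Z$. Thus $P\cdot K\ge m\sigma|K|^2$, with $\sigma(x)$ the least eigenvalue of the symmetric part of $DZ(x)$. The remainder $Q$ vanishes for $m=0$. Otherwise it consists of terms $\nabla^jZ\,\nabla^{m+1-j}k$ with $2\le j\le m$ and $\nabla^jq\,\nabla^{m-j}k$ with $j\ge1$. Since $(\beta-j)+(j-2)>d/2$, (\ref{prod}) gives $\|Q\|_{L^2}\lesssim\|k\|_{H^{m-1}}$. Integrating by parts and dropping the non-negative boundary term, we find
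$$\int_\cO\nabla^m[\nabla\cdot(kZ)]\cdot Ke^{-\mu u}\ge\int_\cO\Big(\frac q2+m\sigma+\frac\mu2Z\cdot\nabla u\Big)|K|^2e^{-\mu u}-C_\mu\|Q\|_{L^2}\|K\|_{L^2}.$$
Near $0$ we have $q\ge c$ and $\sigma\ge0$, and elsewhere $Z\cdot\nabla u\ge c$. So the bracket is bounded below by a positive constant once $\mu$ is large. Now use $\|k\|_{H^{m-1}}\le\delta\|K\|_{L^2}+C_\delta\|k\|_{L^2}$, and add a large multiple $C_0$ of the inequality for $m=0$. The energy $E(k)=\int(|\nabla^mk|^2+C_0k^2)e^{-\mu u}\asymp\|k\|_{H^m}^2$ then satisfies $\frac d{dt}E(S_tk)\le-cE(S_tk)$. \qed

\subsection{Proof of Lemma \ref{bdry}}\label{bdryprf}

Use coordinates $(z,n)\in\partial\cO\times[0,n_0)$ near the boundary, where $n$ is the distance to $\partial\cO$. Expand $h|_{\partial\cO}=\sum_jh_je_j$ in orthonormal eigenfunctions of $-\Delta_{\partial\cO}$, with eigenvalues $\mu_j^2$ (all $\mu_j=0$ if $d=1$). Take a smooth $\chi$ on $[0,\infty)$ supported in $[0,1]$, with $\chi(0)=1$ and $\int\chi=0$. Put
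$$\rho=\epsilon^{1/(\beta+1)},\qquad m_j=\rho^{-1}+\mu_j,\qquad E(z,n)=\sum_jh_je_j(z)\chi(m_jn).$$
Then $E=h$ on $\partial\cO$. As $E$ is supported in $\{n\le\rho\}$, we have $\Psi(E)=0$ for small $\epsilon$. By orthogonality and the trace theorem,
$$\|E\|_{H^\beta}^2\lesssim\sum_jh_j^2m_j^{2\beta-1}\lesssim\rho^{1-2\beta}\|h\|_{L^2(\partial\cO)}^2+\|h\|_{H^{\beta-1/2}(\partial\cO)}^2\lesssim1.$$
Moreover $E=\partial_n\tilde E$, where $\tilde E$ vanishes for $n=0$ and for $n\ge\rho$, and $\|\tilde E\|_{L^2}^2\lesssim\sum_jh_j^2m_j^{-3}\lesssim\rho^3\epsilon^{2\gamma_0}=\epsilon^2$. Integration by parts in $n$ gives $|\int E\,\nabla u_\theta\cdot\nabla\phi|\lesssim\epsilon\|\phi\|_{H^2}$, so $\|\I_\theta E\|_{L^2}\lesssim\epsilon$ by (\ref{star}). A fixed small multiple of $h-E$ thus satisfies the constraints defining $\omega_\theta(\epsilon)$. It lies in $H^\beta\cap H_0^1$, where smooth functions vanishing on $\partial\cO$ are dense. \qed

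\subsection{Proof of the lower bound in Proposition \ref{modulus}}\label{lowprf}

Let $y(x)=\int_0^\infty\varphi(\Phi_s(x))\,ds$ for $x\ne0$. For smooth $w$, Lemma \ref{flow}iv) shows that $h=\theta\int_0^\infty S_tw\,dt$ satisfies
\begin{equation}\label{solve}
\nabla\cdot(h\nabla u)=aw,\qquad\|h\|_{H^j}\lesssim\|w\|_{H^j}\quad(0\le j\le\beta),\qquad\Psi(h)=\langle y,w\rangle.
\end{equation}
We shall build $w$ from second differences in the direction of a unit vector $v$ with $DZ(0)v=v$.

For fixed $c_1>0$, orbits starting in $\{|x|\ge c_1/2\}$ leave $\cO$ in bounded time, so $y$ is uniformly Lipschitz on that set. Also $y(x)=\int_0^s\varphi(\Phi_r(x))\,dr+y(\Phi_s(x))$. Hence, with $D(r)=|\Phi_r(x')-\Phi_r(x)|$,
\begin{equation}\label{ylip}
|y(x')-y(x)|\lesssim\int_0^sD(r)\,dr+D(s)\qquad\text{if }|\Phi_s(x)|\ge c_1\text{ and }D(s)\le c_1/2.
\end{equation}

\smallskip

\textit{Step 1: $y$ oscillates on $\Omega_n$.} For $z\in\partial\cO$ we have $(y+F)(\Phi_{-s}(z))=F(z)+s\varphi(0)$. So $y+F$ has oscillation $\kappa(\theta)\ge\kappa_0$ on the collar $\{\Phi_{-s}(z):z\in\partial\cO,\ 0\le s\le1\}$, which stays away from $0$. Let $B_1,B_2$ be the intersections of $\cO$ with balls of radius $c\kappa_0$ about points of the collar where $y+F$ is largest and smallest. For $c$ small, $\zeta_0=1_{B_1}/|B_1|-1_{B_2}/|B_2|$ is supported in some $\{|x|\ge c_1\}$ and satisfies $\langle\zeta_0,y+F\rangle\ge\kappa_0/2$.

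Put $\zeta_n=(\zeta_0\circ\Phi_n)\det D\Phi_n$. Then $\int\zeta_n=0$, $\|\zeta_n\|_{L^1}\le2$ and $|\zeta_n|\le C(\kappa_0)e^{Tn}1_{\Omega_n}$. Since $y\circ\Phi_{-n}=y+F+n\varphi(0)+O(e^{-cn})$ on $\bar\cO\setminus\{0\}$,
$$\langle\zeta_n,y\rangle\ge\kappa_0/2-Ce^{-cn}.$$
Let $\bar\zeta_n$ be the convolution of $\zeta_n$ with a standard mollifier of radius $\sigma e^{-n}$, where $\sigma$ is small. By Lemma \ref{flow}iii) and (\ref{ylip}) with $s=n$, the function $\bar\zeta_n$ is supported in $\Omega_{n-C}$ for $n\ge C$, and
\begin{equation}\label{osc}
\langle\bar\zeta_n,y\rangle\ge\kappa_0/2-Ce^{-cn}-C\sigma.
\end{equation}

\smallskip

\textit{Step 2: $y$ is almost constant on translates of $\Omega_t$.} We claim that if $L$ and $t'=t-L$ exceed a fixed constant, and $\rho=e^{-t'}$, then
\begin{equation}\label{flat}
|y(x\pm\rho v)-y(\pm\rho v)|\lesssim e^{-cL}\qquad\text{for all }x\in\Omega_t.
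\end{equation}
By symmetry we treat the plus sign. Let $p$, $q$, $q_0$ be the orbits starting at $x$, $x+\rho v$, $\rho v$. For $s\le t'$, Lemma \ref{flow}i) and iii) give $|p(s)|\lesssim e^{-c(t-s)}$ and $|q(s)-p(s)|+|q_0(s)|\lesssim e^{s-t'}$. Since $Z(0)=0$, we have $|Z(p+q_0)-Z(p)-Z(q_0)|\lesssim|p||q_0|$. Therefore $\xi=q-p-q_0$ satisfies $\xi(0)=0$ and
$$|\xi'(s)|\le\big(1+Ce^{-c(t'-s)}\big)|\xi(s)|+Ce^{-c(t-s)}e^{s-t'}.$$
Gronwall's lemma gives $|\xi(s)|\lesssim e^{-c(t-s)}$, and so $|q(s)-q_0(s)|\lesssim e^{-c(t-s)}$ for $s\le t'$. Next, $(q_0\cdot v)'=q_0\cdot v+O(e^{2(s-t')})$, so $q_0(s)\cdot v=e^{s-t'}+O(e^{2(s-t')})$. Thus $|q_0(t'-C_2)|\ge e^{-C_2}/2$ for a large fixed $C_2$. Now (\ref{ylip}) with $s=t'-C_2$ proves (\ref{flat}).

\smallskip

\textit{Step 3: one scale.} Let $\rho_n=e^{L-n}$ and
$$w_n=2\bar\zeta_n-\bar\zeta_n(\cdot+\rho_nv)-\bar\zeta_n(\cdot-\rho_nv)=\partial_v^2W_n,\qquad W_n=-\int_{-\rho_n}^{\rho_n}(\rho_n-|s|)\,\bar\zeta_n(\cdot+sv)\,ds.$$
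As $\int\bar\zeta_n=0$, (\ref{flat}) with $t=n-C$ shows that $\langle y,w_n\rangle=2\langle y,\bar\zeta_n\rangle+O(e^{-cL})$. In view of (\ref{osc}) we can fix $\sigma$, $L$ and then $n_0$, depending on $\kappa_0$, such that $\langle y,w_n\rangle\ge\kappa_0/2$ for $n\ge n_0$. From here on constants may depend on $\kappa_0$. By Lemma \ref{flow}iii), and since $\|\zeta_n\|_{L^2}^2\lesssim e^{Tn}$,
$$|w_n|\lesssim e^{Tn}1_{\Omega_{n-C}},\qquad|W_n|\lesssim e^{(T-2)n}1_{\Omega_{n-C}},\qquad\|w_n\|_{H^\beta}\lesssim e^{(\beta+T/2)n}.$$
We enlarge $n_0$ beyond this $C$, so that $W_n\in C_0^\infty(\cO)$.

\smallskip

\textit{Step 4: summing the scales.} Let $m$ and $\Sigma$ be as in (\ref{sigma}), with $\epsilon$ so small that $m\ge n_0$. Put
$$w=\frac\epsilon{\sqrt\Sigma}\sum_{n=n_0}^me^{(4-T)n}w_n$$
and take $h$ from (\ref{solve}). Then $\Psi(h)\gtrsim\epsilon\sqrt\Sigma$. We have $w=\partial_v^2W$ with $W\in C_0^\infty(\cO)$, and $\|W\|_{L^2}\lesssim\epsilon$ as in (\ref{nested}). So $\|\I_\theta h\|_{L^2}\lesssim\epsilon$ by (\ref{star}). The Cauchy--Schwarz inequality gives
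$$\|h\|_{H^\beta}\lesssim\frac\epsilon{\sqrt\Sigma}\sum_{n\le m}e^{(\beta+2)n}e^{(4-T)n/2}\lesssim\epsilon e^{(\beta+2)m}\le1.$$
Finally, on $\partial\cO$ we have $|S_tw_n|\lesssim e^{T(n-t)}1\{t\ge n-C\}$. As $T\ge1$, it follows that on $\partial\cO$
$$|h|\lesssim\epsilon\sqrt\Sigma\lesssim\epsilon e^{3m/2}\le\epsilon^{(2\beta+1)/(2\beta+4)}\le\epsilon^{\gamma_0}.$$
Lemma \ref{bdry} now yields $\omega_\theta(\epsilon)\gtrsim\epsilon\sqrt\Sigma$. \qed

\subsection{Proofs of Lemma \ref{descent} and Proposition \ref{dense}}\label{pertprf}

Both proofs use the following approximation property.

\begin{lemma}\label{runge}
Let $K\subset\cO$ be compact, $\sigma>0$ and $v\in C_0^\infty(\cO)$. In Example \ref{ex1} assume that $v$ is supported in a tube of transversal orbits. Then there is $h\in C_0^\infty(\cO)$ with $\|\I_\theta h-v\|_{C^2(K)}\le\sigma$. In Example \ref{ex2}, $\|h\|_{H^\beta}$ is bounded in terms of $K$, $\sigma$ and $\|v\|_{H^{\beta+1}}$, uniformly in $\theta$.
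\end{lemma}

\begin{proof}
Solve $\nabla\cdot(h_0\nabla u)=-\cL_\theta v$ on $\bar\cO$, so that $\I_\theta h_0=v$. In Example \ref{ex1} we do this by integrating along the tube, and $h_0$ is smooth. In Example \ref{ex2} we use (\ref{solve}), which gives $\|h_0\|_{C^{1,3/4}}\lesssim\|h_0\|_{H^{\beta-1}}\lesssim\|v\|_{H^{\beta+1}}$. Let $K'\subset\cO$ be a compact neighbourhood of $K$. Interior Schauder estimates \cite{GT} and the boundedness of $\I_\theta$ on $L^2$ give
$$\|\I_\theta(h-h_0)\|_{C^2(K)}\lesssim\|h-h_0\|_{L^2}+\|h-h_0\|_{C^{1,1/2}(K')}.$$
It suffices to obtain $h$ by cutting $h_0$ off near $\partial\cO$ and mollifying at a small fixed scale.
\end{proof}

\begin{proof}[Proof of Lemma \ref{descent}]
Let $A=D^2u_\theta(x_\theta)$, with largest eigenvalue $\lambda_1$ and corresponding unit eigenvector $e$. Apply Lemma \ref{runge} to a fixed cut-off of $\frac12((x-x_\theta)\cdot e)^2$, with $K$ containing all the points $x_\theta$. The resulting $h$ has $\|h\|_{H^\beta}\le C_\sigma$, and $u_{\theta+sh}=u_\theta+s\,\I_\theta h+O(C_\sigma s^2)$ in $C^3$. For small $s>0$ with $\theta+sh\in\Theta$, the critical point therefore moves by $O(\sigma s+C_\sigma s^2)$, and the critical Hessian becomes $A+s\,e\otimes e+O(\sigma s+C_\sigma s^2)$. Hence
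$$T(\theta+sh)\le T(\theta)-\frac{s(T(\theta)-1)}{\lambda_1+s}+C\sigma s+C_\sigma s^2\le T(\theta)-cs,$$
if first $\sigma$ and then $s$ are small enough. Since $\eta-\|\theta-\theta_0\|_H\ge b(\theta)^2/(2\eta)$, we may take $s=c'b(\theta)^2$ with $c'$ small. Then $T_*\le T(\theta)-cc'b(\theta)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Suppose that all conductivities near some $\theta\in\Theta$ are compatible, and write $u=u_\theta$. Choose an orbit $\gamma$ of $\nabla u$ through a non-critical point where $\psi\ne0$. In Example \ref{ex1} take $\gamma$ transversal and put $\ell(G)=\int G(\gamma(t))\,dt$. In Example \ref{ex2} take a second non-constant orbit $\tilde\gamma$, let both reach $\partial\cO$ at time $0$, and put
$$\ell(G)=\int_{-\infty}^0\big[G(\gamma(t))-G(\tilde\gamma(t))\big]dt.$$
In either case $\ell$ is continuous for the $C^1$-norm, and $\ell(\nabla u\cdot\nabla\phi)=0$ if $\phi\in C^2$ vanishes on $\partial\cO$.

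Fix $h\in C_0^\infty(\cO)$ and let $u_s=u_{\theta+sh}$ for small $s$. Compatibility provides solutions of $\nabla u_s\cdot\nabla Y_s=\psi$ that vanish on $\partial\cO$, and hence near it, with $Y_s\to Y_0$ in $C^2$ as $s\to0$. In Example \ref{ex1} they are defined near $\gamma$ by integrating $\psi$ along orbits, and they depend smoothly on $s$. In Example \ref{ex2} we take $Y_s=(F-F|_{\partial\cO})/a$, formed at $\theta+sh$. The corresponding fields $Z$ are bounded in every $C^j(\bar\cO)$, so the variational equations and Lemma \ref{flow}i) give $|D^j\Phi_{-t}|\le C_je^{-ct}$. The $Y_s$ are therefore bounded in $C^3$, and their pointwise convergence implies convergence in $C^2$.

Apply $\ell$ to the identity $\nabla u\cdot\nabla(Y_s-Y_0)=-\nabla(u_s-u)\cdot\nabla Y_s$, divide by $s$ and let $s\to0$. This gives $\ell(\nabla\I_\theta h\cdot\nabla Y_0)=0$. Since $Y_0$ vanishes near $\partial\cO$, Lemma \ref{runge} implies $\ell(\nabla v\cdot\nabla Y_0)=0$ for every $v$ allowed in that lemma.

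Take $v=v_1(u)v_2$, where $v_1$ is smooth with compact support in the interior of the interval $u(\gamma)$. Here $v_2$ equals $1$ near the arc $\gamma\cap\{u\in\operatorname{supp}v_1\}$ and is supported in a small neighbourhood of it, which in Example \ref{ex2} avoids $\tilde\gamma$. On $\gamma$ we have $\nabla v\cdot\nabla Y_0=v_1'(u)\psi$ and $du=|\nabla u|^2dt$. Therefore
$$\int_\gamma v_1'(u)\,\frac{\psi}{|\nabla u|^2}\,du=0$$
for all such $v_1$, and $\psi/|\nabla u|^2$ is constant along $\gamma$. It vanishes near $\partial\cO$, so $\psi=0$ on $\gamma$. This contradicts the choice of $\gamma$.
\end{proof}

\end{document}
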